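# Failure of SCH on a club without a top extender: a proof with ground-model conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik and Jirattikansakul forced GCH to fail exactly on a club of an inaccessible cardinal $\kappa$, preserving all cardinals and using no extender on $\kappa$. We give a short, self-contained proof from the same hypotheses. Our conditions contain no forcing names, and we define no quotient forcings.

## 1. Introduction

Throughout, GCH holds, $\kappa$ is inaccessible, and $\vec E=\langle E(\alpha,i):\alpha<\kappa,\ i<o(\alpha)\rangle$ is a sequence of short extenders with ultrapower maps $j_{\alpha,i}:V\to M_{\alpha,i}$. The hypotheses of [3, Assumption 2.1] are as follows.

- **(H1)** $E(\alpha,i)$ is an $(\alpha,\alpha^{++})$-extender, and $M_{\alpha,i}$ computes cardinals correctly up to and including $\alpha^{++}$.
- **(H2)** $j_{\alpha,i}(\vec E)$ agrees with $\vec E$ below $\alpha$, and its sequence at $\alpha$ is $\langle E(\alpha,k):k<i\rangle$.
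- **(H3)** $o(\alpha)<\alpha$ for $\alpha>0$.
- **(H4)** For each $\theta<\kappa$, the set $\{\alpha<\kappa:o(\alpha)\ge\theta\}$ is stationary.

**Theorem 1** (Gitik–Jirattikansakul [3, Theorem 8.6 and Proposition 4.1]). *Assume (H1)–(H4). There is a forcing of size $\kappa$ that preserves all cardinals, keeps $\kappa$ inaccessible, and adds a club $D\subseteq\kappa$ of $V$-inaccessibles such that:*

1. *$2^\theta=\theta^{++}$ for $\theta\in D$, and $2^\theta=\theta^+$ for every other infinite cardinal $\theta$;*
2. *every $V$-regular cardinal outside $D$ stays regular, and each $\alpha\in D$ has cofinality $\operatorname{cf}(\omega^{o(\alpha)})$, with ordinal exponentiation.*

The proof allows the lengths of the extenders to vary.

- **(H1′)** A function $\lambda$ assigns to each inaccessible $\alpha<\kappa$ a cardinal $\lambda_\alpha<\kappa$ of cofinality greater than $\alpha$. Each $E(\alpha,i)$ is an $(\alpha,\lambda_\alpha)$-extender, $M_{\alpha,i}$ is closed under $\alpha$-sequences, and $j_{\alpha,i}(\lambda)_\alpha=\lambda_\alpha$.

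**Theorem 2.** *Assume (H1′) and (H2)–(H4). The conclusion of Theorem 1 holds with clause 1 replaced by "$2^\alpha=\lambda_\alpha$ for $\alpha\in D$". Moreover, every stationary subset of $\{\alpha:o(\alpha)>0\}$ stays stationary.*

This gives different behaviours of the power function on different stationary sets, as sketched in [3, §9].

### Earlier work

Extender-based Prikry forcing is due to Gitik and Magidor [4]. Merimovich [7, 8] developed its Magidor–Radin versions, which control the power function on a club of $\kappa$ using extenders on $\kappa$ itself. Gitik and Merimovich [5] controlled the power function on stationary classes. Clubs of former regulars were added without a measure on $\kappa$ in [1, 2].

The only earlier proof of Theorem 1 that I know is [3]. There, conditions are interleaved with names for conditions in quotient forcings. To make the direct extension orders of these quotients closed, each Cohen part becomes a sequence of name-valued functions. The forcings, quotients and double quotients are then analysed together in a seven-part induction.

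### What is new

The main change is to replace each interleaved name by a *switch*: a maximal antichain with a ground-model continuation attached to each member. Direct extensions strengthen the continuations and never change the antichain. The direct extension order is therefore closed in $V$, and we never need its closure in an extension. One ordinary Cohen function per block suffices, and the quotients and their induction scheme disappear.

There are two further simplifications. One fusion lemma, proved without elementary submodels, gives the Prikry property, the preservation of $\alpha^+$ and the upper bound on $2^\alpha$. The lower bound comes from following orbits under the Cohen functions of a condition.

The objects and measures below, and the ultrapower argument of Lemma 6, follow Merimovich [8]. Interleaving as a substitute for a top measure comes from [2, 3], and the operation $\oplus$ is as in [3]. No result of these papers is assumed. Besides basic facts on forcing and ultrapowers, we use the $\Delta$-system lemma and Easton's lemma [6]. The latter says that if $Q$ is $\alpha^+$-c.c. and $R$ is closed under decreasing sequences of length at most $\alpha$, then every $\alpha$-sequence of ordinals in a $Q\times R$-extension lies in the $Q$-extension.

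## 2. Measures

First, (H1) implies (H1′) with $\lambda_\alpha=\alpha^{++}$. Only the closure of $M=M_{\alpha,i}$ needs proof. Write $j=j_{\alpha,i}$. Since $\mathcal P(\alpha)\subseteq M$, all $\alpha$-sequences from $\alpha^+$ are in $M$. Each ordinal below $\alpha^{++}$ has size at most $\alpha^+$ in $M$, so all $\alpha$-sequences from $\alpha^{++}$ are in $M$. Every element of $M$ is $j(h)(a)$ for some $h$ and finite $a\subseteq\alpha^{++}$. Since $\langle j(h_\xi):\xi<\alpha\rangle=j(\langle h_\xi:\xi<\alpha\rangle)\restriction\alpha\in M$, closure follows.

From now on assume (H1′) and (H2)–(H4). Let $I$ be the set of inaccessible $\alpha<\kappa$ such that $\lambda_\nu<\alpha$ for all inaccessible $\nu<\alpha$. Then (H4) holds inside $I$, and $\alpha\in j_{\alpha,i}(I)$ for $\alpha\in I$. The intervals $J_\alpha=[\alpha,\lambda_\alpha)$, for $\alpha\in I$, are pairwise disjoint.

For $\alpha\in I$, an *$\alpha$-domain* is a set $d\subseteq J_\alpha$ with $\alpha\in d$ and $|d|\le\alpha$. An *object over $d$* is an injective function $\mu$ such that

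- $\alpha\in\operatorname{dom}\mu\subseteq d$;
- $\nu_\mu:=\mu(\alpha)$ belongs to $I\cap\alpha$;
- $\operatorname{ran}\mu$ is a $\nu_\mu$-domain.

We call $\nu_\mu$ the *level* of $\mu$, and $o(\mu):=o(\nu_\mu)$ its *order*. At most $\lambda_\nu$ objects of level $\nu$ have any given domain.

For $i<o(\alpha)$ put $m_i(d)=(j_{\alpha,i}\restriction d)^{-1}$. In $M_{\alpha,i}$ this is an object over $j_{\alpha,i}(d)$ of level $\alpha$ and order $i$. It defines an $\alpha$-complete ultrafilter on the objects over $d$:
$$X\in U_i(d)\iff m_i(d)\in j_{\alpha,i}(X).$$
If $d\subseteq d'$, then $m_i(d')\restriction j_{\alpha,i}(d)=m_i(d)$. So $\mu\mapsto\mu\restriction d$ projects $U_i(d')$ to $U_i(d)$.

For $k<i$, the model $M_{\alpha,i}$ computes $U_k(d)$ correctly. Indeed, by closure under $\alpha$-sequences, its ultrapower map by $E(\alpha,k)$ is the restriction of $j_{\alpha,k}$.

A set of objects over $d$ is *large* if it belongs to $U_i(d)$ for all $i<o(\alpha)$ and its members have order less than $o(\alpha)$. When $o(\alpha)=0$, this means that it is empty.

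## 3. The forcings $P_\alpha$

We define $\alpha$-blocks, their direct extensions, and a preorder $(P_\alpha,\le)$ by recursion on $\alpha\in I$.

A *word* is a finite sequence $\langle b_1,\dots,b_n\rangle$, where $b_k$ is an $\alpha_k$-block, $\alpha_1<\dots<\alpha_n$, and all levels of $b_{k+1}$ exceed $\alpha_k$. Its *support* is $\{\alpha_1,\dots,\alpha_n\}$ and its *top* is $\alpha_n$. The empty word has top $0$. A word is *above $\rho$* if its support and the levels of its blocks lie above $\rho$. We write $q\restriction\rho$ for the initial segment of $q$ consisting of its blocks at ordinals $\le\rho$.

For $\alpha\in I\cup\{0\}$, let $P_\alpha$ be the set of words with top $\alpha$.

A *switch at $\nu\in I$* is a function $\sigma$ whose domain is a maximal antichain of $P_\nu$ and whose values are words above $\nu$, possibly empty. Its *height* $\operatorname{ht}\sigma$ is the supremum of $\nu$ and the tops of its values.

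An *$\alpha$-block* is a triple $b=(f,A,F)$ such that:

- **(B1)** $f:d\to\alpha$ for an $\alpha$-domain $d$, and $A$ is a large set of objects over $d$. The levels of the members of $A$ are called the *levels of $b$*.
- **(B2)** $F$ assigns to each level $\nu$ of $b$ a switch at $\nu$ of height less than $\alpha$.
- **(B3)** For $\mu,\tau\in A$, if $\nu_\mu\le\nu_\tau$ then $\operatorname{dom}\mu\subseteq\operatorname{dom}\tau$, and if $\nu_\mu<\nu_\tau$ then $\operatorname{ht}F(\nu_\mu)<\nu_\tau$.

Each $F(\nu)$ lies in $V_\alpha$, and $A$ has at most $\lambda_\nu$ members of level $\nu$. The letters $f,A,F,d$ always refer to $b$, and their primed versions to $b'$. In writing a triple, we tacitly restrict its third coordinate to the levels of its second.

**Direct extension.** For $\alpha$-blocks, $b'\le^*b$ means that $f'\supseteq f$, that $\mu\restriction d\in A$ for all $\mu\in A'$, and that $F'(\nu)\le^*F(\nu)$ for all levels $\nu$ of $b'$. For words, $\le^*$ means equal support and blockwise $\le^*$. For switches, it means **equal domain** and pointwise $\le^*$. In particular, direct extension does not change heights.

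**Splitting a block.** For an object $\mu$ over $d$, let $f\oplus\mu$ be $f$ overwritten by $\mu$ on $\operatorname{dom}\mu$. Define the $\alpha$-block
$$b{\uparrow}\mu=\bigl(f\oplus\mu,\ \{\tau\in A:\nu_\tau>\nu_\mu\},\ F\bigr).$$
For $\tau\in A$ put
$$b{\downarrow}\tau=\bigl(f\circ\tau^{-1},\ \{\mu\circ\tau^{-1}:\mu\in A,\ \nu_\mu<\nu_\tau,\ o(\mu)<o(\tau)\},\ F\bigr).$$
Call $\tau$ *usable* if $b{\downarrow}\tau$ is a $\nu_\tau$-block. This says exactly that $f[\operatorname{dom}\tau]\subseteq\nu_\tau$ and that the middle set is large over $\operatorname{ran}\tau$.

**The order.** Let $p=s^\frown b\in P_\alpha$.

- A *refinement* of $p$ is a condition $s'^\frown b'$ with $s'\le s$ and $b'\le^*b$.
- Let $\tau$ be usable, of level $\nu$. A *step from $p$ by $\tau$* is a condition $t^\frown(b{\uparrow}\tau)$ such that, for some $a\in\operatorname{dom}F(\nu)$ and $r\in P_\nu$,
$$r\le s^\frown(b{\downarrow}\tau),\qquad r\le a,\qquad t\le r^\frown F(\nu)(a).$$

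The level and order of a step are those of $\tau$. Every usable $\tau$ gives a step, because $\operatorname{dom}F(\nu)$ is a maximal antichain.

Let $q\le p$ if $q$ is reached from $p$ by finitely many refinements and steps. Thus $\le$ only compares words with the same top. By induction on the length of $u$, if $s'\le s$ and $u'\le^*u$ then $s'^\frown u'\le s^\frown u$.

**Lemma 3.**

(a) *Let $t^\frown(b'{\uparrow}\tau')$ be a step by $\tau'$ from a refinement $s'^\frown b'$ of $s^\frown b$, and let $\tau=\tau'\restriction d$. Then it is a refinement of $t^\frown(b{\uparrow}\tau)$, which is a step from $s^\frown b$.*

(b) *If $q\le s^\frown u$, then $q=s'^\frown u'$ for some $s'\le s$. For every $s''\le s'$, the word $s''^\frown u'$ is below both $q$ and $s''^\frown u$.*

*Proof.* (a) We have $f\circ\tau^{-1}\subseteq f'\circ\tau'^{-1}$ and $(\mu'\circ\tau'^{-1})\restriction\operatorname{ran}\tau=(\mu'\restriction d)\circ\tau^{-1}$. So $\tau$ is usable and $b'{\downarrow}\tau'\le^*b{\downarrow}\tau$. Also $b'{\uparrow}\tau'\le^*b{\uparrow}\tau$. The same $r$ and $a$ witness the step from $s^\frown b$.

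(b) We have already noted that $s''^\frown u'\le s'^\frown u'$. For the rest, induct on the top. We may assume $u=v^\frown b$. The assertion is preserved under composing extensions, so consider a single refinement or step. For a refinement, apply the induction hypothesis below $s^\frown v$.

For a step with data $t,r,a,\tau$, the induction hypothesis gives $r=s_1{}^\frown v_1$ and $t=s'^\frown v'$ with $s'\le s_1\le s$. Given $s''\le s'$, put $r''=s''^\frown v_1$. The induction hypothesis also gives
$$r''\le s''^\frown v^\frown(b{\downarrow}\tau),\qquad r''\le r\le a,\qquad s''^\frown v'\le r''^\frown F(\nu)(a).$$
So $s''^\frown u'$ is a step from $s''^\frown u$. ∎

**Normal form.** Let $q\le s^\frown b$ in $P_\alpha$. By Lemma 3(a), there is a sequence $\langle t_k{}^\frown b_k:k\le n\rangle$ starting with $s^\frown b$, in which each later term is a step from the previous one, such that $q$ is a refinement of $t_n{}^\frown b_n$. Let the $k$th step be by $\tau_k\in A$, of level $\nu_k$. For $1\le k\le n$, (B3) and Lemma 3(b) give
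$$b_k=b{\uparrow}\tau_k,\qquad \nu_k\le\operatorname{top}t_k\le\operatorname{ht}F(\nu_k),\qquad q\restriction\nu_k\le t_{k-1}{}^\frown(b_{k-1}{\downarrow}\tau_k).\tag{1}$$

**Lemma 4.** *In this situation, let $\delta\in\operatorname{supp}q$ with $\operatorname{top}s<\delta<\alpha$. Then $\nu\le\delta\le\operatorname{ht}F(\nu)$ for a level $\nu$ of $b$ such that, for some $k$, either $\nu=\nu_k$ or $o(\nu)<o(\nu_k)$.*

*Proof.* Induct on $\alpha$. Take $k$ with $\operatorname{top}t_{k-1}<\delta\le\operatorname{top}t_k$. If $\delta\ge\nu_k$, let $\nu=\nu_k$. Otherwise apply the induction hypothesis to the last relation in (1). ∎

## 4. Constructing direct extensions

**Lemma 5.**

(a) *A triple satisfying (B1) and (B2) becomes a block after shrinking $A$.*

(b) *A $\le^*$-decreasing sequence of fewer than $\alpha$ many $\alpha$-blocks has a $\le^*$-lower bound. The same holds for words whose support has minimum $\alpha$.*

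(c) *$P_\alpha$ has size at most $\lambda_\alpha$ and is $\alpha^{++}$-c.c.*

*Proof.* (a) Fix a surjection $e:\alpha\to d$. Keep those $\mu$ such that $\operatorname{dom}\mu=e[\nu_\mu]$ and $\operatorname{ht}F(\nu)<\nu_\mu$ for all levels $\nu<\nu_\mu$. Each $m_i(d)$ satisfies the $j_{\alpha,i}$-image of these requirements.

(b) Induct on $\alpha$. Given blocks $(f_\xi,A_\xi,F_\xi)$ for $\xi<\theta<\alpha$, take $f=\bigcup_\xi f_\xi$. Let $A$ consist of the objects of level above $\theta$ whose restriction to each $\operatorname{dom}f_\xi$ lies in $A_\xi$. The words $F_\xi(\nu)(a)$ are above $\nu>\theta$, so by induction they have a lower bound $F(\nu)(a)$. Words are handled blockwise.

(c) The size bound follows from $\lambda_\alpha^\alpha=\lambda_\alpha$. Among $\alpha^{++}$ conditions $s^\frown(f,A,F)$, there are $\alpha^{++}$ with the same $s$ and $F$. By the $\Delta$-system lemma, two of these have compatible functions $f,f'$. Take $f\cup f'$ and the objects whose restrictions lie in $A$ and $A'$. This gives a common refinement. ∎

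**Lemma 6.** *Let $b$ be an $\alpha$-block and $i<o(\alpha)$.*

(a) *$U_i(d)$-almost every object is usable.*

(b) *Let $X\in U_i(d)$ consist of usable objects of order $i$, and let $c_\tau\le^*b{\downarrow}\tau$ for $\tau\in X$. There is $b'\le^*b$ such that every $\tau'\in A'$ of order $i$ satisfies $\tau'\restriction d\in X$ and $b'{\downarrow}\tau'\le^*c_{\tau'\restriction d}$.*

*Proof.* Write $j=j_{\alpha,i}$, and let $b|i$ be $b$ with the objects of order $\ge i$ removed. Each level of $A$ has size less than $\alpha$, so the members of $j(A)$ of level below $\alpha$ are the $j(\mu)$ for $\mu\in A$. Also $j(\mu)\circ(j\restriction d)=\mu$, $j(f)\circ(j\restriction d)=f$, and $j(F)\restriction\alpha=F$. Hence
$$j(b){\downarrow}m_i(d)=b|i.\tag{2}$$
This is an $\alpha$-block in $M_{\alpha,i}$, which proves (a).

For (b), let $(g,B,H)=j(\tau\mapsto c_\tau)(m_i(d))$. In $M_{\alpha,i}$ this is a direct extension of $b|i$. So, with $d'=\operatorname{dom}g$, we have $B\in U_k(d')$ for all $k<i$.

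Add to $B$ all objects over $d'$ of order $\ge i$ whose restriction to $d$ lies in $A$, and use $F$ at their levels. Shrinking gives a block $b'\le^*b$ with $b'|i\le^*(g,B,H)$. By (2) applied to $b'$, the required conclusion holds for $U_i(d')$-almost all $\tau'$. Delete the exceptions of order $i$. This does not change $b'{\downarrow}\tau'$ for the remaining $\tau'$ of order $i$. ∎

By (a), every condition in $P_\alpha$ has steps of each order $i<o(\alpha)$, with levels unbounded in $\alpha$.

**Lemma 7 (Fusion).** *For each word $t$ with top below $\alpha$, let $W_t$ be a $\le^*$-dense open set of $\alpha$-blocks. For every $s^\frown b\in P_\alpha$ there is $b'\le^*b$ such that $c\in W_t$ whenever $t^\frown c\le s^\frown b'$.*

*Proof.* By closure, we may assume $b\in W_t$ for all $t$ with the same top as $s$. This suffices if $o(\alpha)=0$, so suppose $o(\alpha)>0$. For each level $\nu$ of $b$, the set
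$$W^\nu=\bigcap\{W_t:\operatorname{top}t\le\operatorname{ht}F(\nu)\}$$
is dense open, again by closure.

Given an $\alpha$-block $c$ and an object $\mu$ of level $\nu$ over its domain, there is $c'\le^*c$ with $c'{\uparrow}\mu\in W^\nu$. To find it, directly extend $c{\uparrow}\mu$ into $W^\nu$, and then restore the original values of the first coordinate on $\operatorname{dom}\mu$. Direct extensions of $c'$ keep this property.

Build a $\le^*$-decreasing sequence $b^\nu=(f^\nu,A^\nu,F^\nu)$ for $\nu<\alpha$, with $b^0=b$, choosing surjections $e_\nu:\alpha\to d^\nu=\operatorname{dom}f^\nu$ along the way. At stage $\nu>0$, take a lower bound of the earlier blocks and put
$$x_\nu=\{e_\eta(\xi):\eta,\xi<\nu\}.$$
If $\nu$ is a level of $b$, extend further so that $b^\nu{\uparrow}\mu\in W^\nu$ for every object $\mu$ of level $\nu$ with domain $x_\nu$. There are at most $\lambda_\nu<\alpha$ such objects.

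Let $f'=\bigcup_\nu f^\nu$. Let $A'$ consist of the objects $\mu$ over $d'=\operatorname{dom}f'$ such that
$$\operatorname{dom}\mu=x_{\nu_\mu}\quad\text{and}\quad\mu\restriction d^\eta\in A^\eta\ \text{ for all }\eta<\nu_\mu.$$
This set is large. Indeed, for $j=j_{\alpha,i}$ we have $j(x)_\alpha=j[d']$, and $m_i(d')\restriction j(d^\eta)\in j(A^\eta)$ for all $\eta<\alpha$. For each of its levels $\nu$, let $F'(\nu)$ be a pointwise lower bound of $\langle F^\eta(\nu):\eta<\nu\rangle$.

Then $b'\le^*b$, and each $\mu\in A'$ of level $\nu$ satisfies $b'{\uparrow}\mu\le^*b^\nu{\uparrow}\mu\in W^\nu$. The normal form gives the conclusion. ∎

## 5. The Prikry property

**Lemma 8.** *For $s^\frown b\in P_\alpha$ and $i<o(\alpha)$, the steps of order $i$ from $s^\frown b$ are predense below $s^\frown b$.*

*Proof.* Suppose $\mu,\tau\in A$, $\nu_\mu<\nu_\tau$ and $o(\mu)<o(\tau)$. Put $\bar\mu=\mu\circ\tau^{-1}$. Since $\operatorname{dom}\mu\subseteq\operatorname{dom}\tau$, the definitions give
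$$(b{\downarrow}\tau){\downarrow}\bar\mu=b{\downarrow}\mu,\qquad (b{\downarrow}\tau){\uparrow}\bar\mu=(b{\uparrow}\mu){\downarrow}\tau,\qquad (b{\uparrow}\mu){\uparrow}\tau=b{\uparrow}\tau.$$
So, for usable $\tau$, the following are equivalent:

- $t^\frown(b{\uparrow}\mu)$ is a step from $s^\frown b$ by $\mu$;
- $t^\frown((b{\uparrow}\mu){\downarrow}\tau)$ is a step from $s^\frown(b{\downarrow}\tau)$ by $\bar\mu$.

Moreover, if $\mu$ is usable for $b$ and $\tau$ is usable for $b{\uparrow}\mu$, then $\tau$ is usable for $b$. It follows that a step by $\mu$ followed by a step by $\tau$ is a single step by $\tau$.

Now induct on $\alpha$, and let $q\le s^\frown b$. After extending $q$, we may assume that the last step in its normal form has order $i$. Merge consecutive steps whenever their orders increase. The remaining orders are non-increasing, so $q$ lies below a step from $s^\frown b$ by some $\tau$ with $o(\tau)\ge i$. If $o(\tau)=i$, we are done.

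Otherwise let $\nu=\nu_\tau$, let $r,a$ witness this step, and put $w=F(\nu)(a)^\frown(b{\uparrow}\tau)$. Then $q\le r^\frown w$ and $q\restriction\nu\le r\le s^\frown(b{\downarrow}\tau)$. By induction, some $r'\le q\restriction\nu$ lies below a step of order $i$ from $s^\frown(b{\downarrow}\tau)$. That step has the form $t^\frown((b{\uparrow}\mu){\downarrow}\tau)$, where $t^\frown(b{\uparrow}\mu)$ is a step of order $i$ from $s^\frown b$.

Since $r'\le a$, the condition $r'^\frown w$ is a step from $t^\frown(b{\uparrow}\mu)$ by $\tau$. It is compatible with $q$ by Lemma 3(b). ∎

Let $\dot n$ be a $P_\alpha$-name for a natural number. Let $u$ be a word with top $\alpha$ that is above $\rho\in I\cup\{0\}$. Say that $u$ *reduces $\dot n$ to $P_\rho$* if $s^\frown u$ decides $\dot n$ for densely many $s\in P_\rho$. This property passes to direct extensions of $u$. By Lemma 3(b), it yields a $P_\rho$-name $\dot n_u$ such that
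$$s\Vdash\dot n_u=k\iff s^\frown u\Vdash\dot n=k.\tag{3}$$

**Proposition 9.** *Every such word $u$ has a direct extension that reduces $\dot n$ to $P_\rho$.*

*Proof.* Induct on $\alpha$. It suffices to treat a single block. For $u=v^\frown b$, we can first reduce $\dot n$ to $P_{\operatorname{top}v}$ by extending $b$, and then apply the induction hypothesis to $v$ and the resulting name.

Call a condition in $P_\alpha$ *bad* if none of its refinements decides $\dot n$. Refinements of bad conditions are bad. It suffices to show that there are no bad conditions, since closure then lets us treat the fewer than $\alpha$ members of $P_\rho$ in turn.

**Claim.** *If $s^\frown b$ is bad and $i<o(\alpha)$, there is $b'\le^*b$ such that every step of order $i$ from $s^\frown b'$ is bad.*

*Proof of the claim.* By Lemma 7 we may assume the following for all $t^\frown c\le s^\frown b$: if $t^\frown c'$ decides $\dot n$ for some $c'\le^*c$, then $t^\frown c$ already does.

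Let $\tau$ be usable, of order $i$ and level $\nu$. For $\delta\in I\cap[\nu,\operatorname{ht}F(\nu)]$, define a $P_\delta$-name $\dot m_{\tau,\delta}$. Its value is $k+1$ if some $t$ in the generic filter satisfies $t^\frown(b{\uparrow}\tau)\Vdash\dot n=k$. Its value is $0$ if there are no such $t$ and $k$. For a step $t^\frown(b{\uparrow}\tau)$ from $s^\frown b$ with $\operatorname{top}t=\delta$, we then have:

- **(i)** if $t\Vdash\dot m_{\tau,\delta}=k+1$, the step forces $\dot n=k$;
- **(ii)** if $t\Vdash\dot m_{\tau,\delta}=0$, the step is bad.

Here (i) uses Lemma 3(b), and (ii) uses our assumption on $b$. We now apply the induction hypothesis twice.

First, let $\nu$ be a level of order $i$, let $a\in\operatorname{dom}F(\nu)$, and put $\delta=\operatorname{top}(a^\frown F(\nu)(a))$. Choose $F^*(\nu)(a)\le^*F(\nu)(a)$ reducing $\dot m_{\tau,\delta}$ to $P_\nu$ for all usable $\tau$ of level $\nu$. Closure allows this, since there are at most $\lambda_\nu$ such $\tau$. If the word is empty, the names are already $P_\nu$-names. For each $\tau$, mix the reduced names over the antichain $\operatorname{dom}F(\nu)$ to obtain one $P_\nu$-name $\dot m_\tau$.

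Second, choose $c_\tau\le^*b{\downarrow}\tau$ reducing $\dot m_\tau$ to $P_{\operatorname{top}s}$. Let $h_\tau(s')$ be the value of $\dot m_\tau$ decided by $s'^\frown c_\tau$, when there is one. There are fewer than $\alpha$ possible partial functions $h_\tau$. So $h_\tau$ is a fixed function $h$ on a set $X\in U_i(d)$, and $\operatorname{dom}h$ is dense.

Replace $F$ by $F^*$ at the levels of order $i$. This does not affect $b{\downarrow}\tau$ for $\tau\in X$. Apply Lemma 6(b) to the resulting block to obtain $b'$.

Suppose $s'\le s$ lies in $\operatorname{dom}h$, and $t^\frown(b'{\uparrow}\tau')$ is a step of order $i$ from $s'^\frown b'$. Put $\tau=\tau'\restriction d$ and $\nu=\nu_\tau$. The witnesses $r,a$ satisfy
$$r\le s'^\frown c_\tau,\qquad r\le a,\qquad t\le r^\frown F^*(\nu)(a).$$
Hence $t\Vdash\dot m_{\tau,\operatorname{top}t}=h(s')$.

If $h(s')=k+1$, then all these steps force $\dot n=k$, by (i) and Lemma 3(a). By Lemma 8 so does $s'^\frown b'$, contradicting the badness of $s^\frown b$. Thus $h$ is $0$ densely below $s$, and (3) gives $h(s)=0$. The claim now follows from (ii) and Lemma 3(a). ∎

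The conclusion of the claim passes to direct extensions of $b'$. Since $o(\alpha)<\alpha$, one $b'$ works for all $i$. So the following set $W_t$ is dense open: the $\alpha$-blocks $c$ above $\operatorname{top}t$ such that either every step from $t^\frown c$ is bad, or no $t^\frown c'$ with $c'\le^*c$ is bad.

Suppose $s^\frown b$ is bad, and apply Lemma 7 to these sets to get $b'$. Below $s^\frown b'$, every step from a bad condition is bad, as is every refinement. Hence no extension of $s^\frown b'$ decides $\dot n$, which is absurd. ∎

## 6. The effect of $P_\alpha$ at $\alpha$

**Lemma 10.** *Let $\alpha\in I$ and let $H$ be $P_\alpha$-generic. In $V[H]$:*

(a) *If $o(\alpha)=0$, then $\alpha$ and $(\alpha^+)^V$ are regular and $2^\alpha=\alpha^+$.*

(b) *If $o(\alpha)>0$, then $(\alpha^+)^V$ is regular, $|\mathcal P(\alpha)|=\lambda_\alpha$, and $\operatorname{cf}\alpha=\operatorname{cf}(\omega^{o(\alpha)})$.*

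*Proof.* (a) There are no steps. So below any condition, $P_\alpha$ is the product of a forcing of size less than $\alpha$ and a forcing closed under decreasing sequences of length at most $\alpha$. Apply Easton's lemma.

(b) *Preservation of $\alpha^+$ and the upper bound.* Let $\dot g$ name a function from $\alpha$ to the ordinals, and let $s^\frown b\in P_\alpha$. By closure and Lemma 7, find $b'\le^*b$ with this property: whenever $t^\frown c\le s^\frown b'$ and $\xi<\operatorname{top}t$, if some $t^\frown c'$ with $c'\le^*c$ decides $\dot g(\xi)$, then $t^\frown c$ does.

Let $Z$ be the set of conditions $t^\frown(b'{\uparrow}\tau)\le s^\frown b'$ with $\tau\in A'$. Then $|Z|\le\alpha$. Densely many $t^\frown c\le s^\frown b'$ decide $\dot g(\xi)$ and have $\operatorname{top}t>\max(\xi,\operatorname{top}s)$. By the normal form and the choice of $b'$, each of these lies below a member of $Z$ that decides $\dot g(\xi)$.

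Thus, below $s^\frown b'$, the function is computed from the generic filter and the ground-model set
$$\{(z,\xi,\zeta):z\in Z,\ z\Vdash\dot g(\xi)=\zeta\},$$
which has size at most $\alpha$. So its range is not cofinal in $\alpha^+$. For two-valued functions there are at most $\lambda_\alpha^\alpha=\lambda_\alpha$ such sets, so $|\mathcal P(\alpha)|\le\lambda_\alpha$. Together with the chain condition, the preservation of $\alpha^+$ shows that $\lambda_\alpha$ remains a cardinal.

*The lower bound.* For a word $q$, let $f_q$ be the union of the first coordinates of its blocks. This partial function sends points of $J_\delta$ below $\delta$. So an orbit $\gamma,f_q(\gamma),f_q(f_q(\gamma)),\dots$ meets each $J_\delta$ at most once.

Say that a block $b$ *follows* $\gamma$ if $\gamma\in d$ and $\gamma\in\operatorname{dom}\mu$ for all $\mu\in A$. We show by induction on the top that
$$\text{if $b$ follows $\gamma$ and $q\le s^\frown b$, then $f(\gamma)$ is on the $f_q$-orbit of $\gamma$.}\tag{4}$$
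In the normal form, put $\gamma_0=f(\gamma)$ and $\gamma_k=\tau_k(\gamma)$. Then $f_q(\gamma)=\gamma_n$. For $k\ge1$, the block $b_{k-1}{\downarrow}\tau_k$ follows $\gamma_k$, and its first coordinate sends $\gamma_k$ to $\gamma_{k-1}$. By (1) and induction, $\gamma_{k-1}$ is on the orbit of $\gamma_k$. This proves (4).

For $\gamma\in J_\alpha$ let
$$X_\gamma=\{f_q(\gamma):q\in H\text{ and the last block of $q$ follows }\gamma\}\subseteq\alpha.$$
Since $H$ is a filter, (4) puts any two members of $X_\gamma$ on a common orbit. So $X_\gamma$ meets each $J_\delta$ at most once.

Let $\gamma\ne\gamma'$. By density, $H$ contains a step, by some $\tau$, from a condition whose last block follows both. Then $\tau(\gamma)\in X_\gamma$ and $\tau(\gamma')\in X_{\gamma'}$ are distinct points of $J_{\nu_\tau}$. Hence $X_\gamma\ne X_{\gamma'}$, and $|\mathcal P(\alpha)|\ge\lambda_\alpha$.

*The cofinality.* Fix $s^\frown b\in H$. Let $K$ be the set of levels of $b$ that occur in supports of members of $H$. By density, $K$ has unboundedly many points of each order $i<o(\alpha)$.

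Given $\beta<\alpha$, take $q\le s^\frown b$ in $H$ with a normal form in which $\nu_n>\beta$. By Lemma 3(b), each $\delta\in K\cap\beta$ occurs in the support of a refinement of $t_n{}^\frown b_n$. By Lemma 4 and (B3), either $\delta$ is one of $\nu_1,\dots,\nu_n$, or $o(\delta)<\max_k o(\nu_k)$.

If $o(\alpha)=i+1$, the points of $K$ of order $i$ therefore form a cofinal $\omega$-sequence. If $o(\alpha)$ is a limit, the first point of $K$ of order $i$ tends to $\alpha$ as $i$ tends to $o(\alpha)$, so $\operatorname{cf}\alpha=\operatorname{cf}o(\alpha)$. In both cases $\operatorname{cf}\alpha=\operatorname{cf}(\omega^{o(\alpha)})$. ∎

## 7. The final forcing

Let $\mathbb P$ be the set of all words. Put $q\preceq p$ if some initial segment of $q$ is $\le p$. By Lemma 3(b) this is a preorder. By the same lemma, for $p\in P_\rho$ the map $q\mapsto q\restriction\rho$ is a projection from $\mathbb P$ below $p$ onto $P_\rho$ below $p$. Also $|\mathbb P|=\kappa$.

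Let $G$ be $\mathbb P$-generic, and put $C=\bigcup_{q\in G}\operatorname{supp}q$. For $\rho\in C\cup\{0\}$, the set $G_\rho=G\cap P_\rho$ is $P_\rho$-generic.

Given $\theta<\kappa$, densely many conditions have the form $s^\frown u$, with $\operatorname{top}s\le\theta$ and $u$ a nonempty word above $\theta$. To obtain one, append a block and discard the levels $\le\theta$ from the blocks above $\theta$. By Lemma 4, such a condition forces
$$\operatorname{top}s=\max(C\cap(\theta+1)),$$
where $\max\emptyset=0$. Hence $C$ is club in $\kappa$. Let $D$ be its set of limit points below $\kappa$. By Lemmas 4 and 6(a),
$$D=\{\alpha\in C:o(\alpha)>0\}.$$
This set is closed, and it is unbounded by density.

The next lemma is the reason for having switches.

**Lemma 11.**

(a) *Every sequence of ordinals in $V[G]$ of length less than $\kappa$ lies in $V[G_\alpha]$ for some $\alpha\in C$.*

(b) *Every stationary $S\subseteq\{\alpha:o(\alpha)>0\}$ from $V$ stays stationary.*

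*Proof.* Suppose we are given $p\in\mathbb P$ and dense open sets $O_\nu\subseteq\mathbb P$ for $\nu\in I$. Every $r\in P_\nu$ has an extension $a^\frown u\in O_\nu$ with $a\le r$. So there is a switch $\sigma_\nu$ at $\nu$ such that $a^\frown\sigma_\nu(a)\in O_\nu$ for all $a$ in its domain. Its height is below $\kappa$, since $|P_\nu|<\kappa$.

Let $\alpha\in I$ lie above $\operatorname{top}p$ and in the club of closure points of $\nu\mapsto\operatorname{ht}\sigma_\nu$. By Lemma 5(a), there is an $\alpha$-block $b$ above $\operatorname{top}p$ with $F(\nu)=\sigma_\nu$ at all its levels. Then
$$\text{every step of level $\nu$ from any $q\le p^\frown b$ belongs to $O_\nu$.}\tag{5}$$

(a) Let $\dot g$ name a $\theta$-sequence of ordinals, where $\theta<\kappa$. If $o(\nu)<\theta$, let $O_\nu$ consist of the conditions deciding $\dot g(o(\nu))$. Otherwise let $O_\nu=\mathbb P$. By (H4), choose $\alpha$ as above with $o(\alpha)\ge\theta$. Steps of each order $i<\theta$ are always available. So by (5), the members of $P_\alpha$ deciding $\dot g(i)$ are dense in $P_\alpha$ below $p^\frown b$. Thus $p^\frown b$ forces $\dot g\in V[\dot G_\alpha]$.

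(b) Let $\dot Y$ name a club. Let $O_\nu$ consist of the $q$ forcing $\dot Y\cap(\nu,\operatorname{top}q)\neq\emptyset$. Choose $\alpha\in S$ as above. By (5), $p^\frown b$ forces that $\dot Y$ is unbounded in $\alpha$, and hence that $\alpha\in\dot Y$. ∎

**Lemma 12.** *Let $\theta<\kappa$ and $\rho=\max(C\cap(\theta+1))$. Every $X\subseteq\theta$ in $V[G]$ lies in $V[G_\rho]$.*

*Proof.* By Lemma 11, $X$ has a $P_\alpha$-name $\dot X$ for some $\alpha\in C$ above $\theta$. Consider the conditions $s^\frown u\in P_\alpha$ such that $\operatorname{top}s\le\theta$, the word $u$ is above $\theta$, and $u$ reduces the truth value of "$\xi\in\dot X$" to $P_{\operatorname{top}s}$ for every $\xi<\theta$. They are dense by Proposition 9 and Lemma 5(b).

Take one in $G_\alpha$. Then $\operatorname{top}s=\rho$, and Lemma 3(b) gives $s'^\frown u\in G_\alpha$ for every $s'\in G_\rho$. Therefore
$$X=\{\xi<\theta:\exists s'\in G_\rho\ \ s'^\frown u\Vdash_{P_\alpha}\xi\in\dot X\}\in V[G_\rho].\qquad∎$$

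**Proof of Theorems 1 and 2.** Each $P_\alpha$ has size less than $\kappa$. So $\kappa$ stays regular by Lemma 11(a), and stays a strong limit by Lemma 12. Since $|\mathbb P|=\kappa$, regular cardinals above $\kappa$ stay regular and GCH holds from $\kappa$ on.

Let $\theta<\kappa$ be an infinite cardinal of $V$, and put $\rho=\max(C\cap(\theta+1))$. By Lemma 12, $V[G]$ and $V[G_\rho]$ have the same subsets of $\theta$. If $\rho=0$, these are the subsets in $V$, so assume $\rho>0$.

Suppose $\theta\notin D$ is regular in $V$. If $\theta\ge\rho^{++}$, it stays regular by Lemma 5(c). Otherwise either $\theta=\rho^+$, or $\theta=\rho$ and $o(\rho)=0$, and it stays regular by Lemma 10. In particular all successor cardinals stay regular, so all cardinals are preserved.

For $\theta\in D$, Lemma 10(b) gives $2^\theta=\lambda_\theta$ and the stated cofinality. With Lemma 11(b), this proves Theorem 2.

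Finally, suppose $\lambda_\alpha=\alpha^{++}$ for all $\alpha$, and let $\theta\notin D$. If $\theta=\rho$, then $2^\theta=\theta^+$ by Lemma 10(a). If $\theta\ge\rho^+$, Lemma 5(c) bounds the number of nice $P_\rho$-names for subsets of $\theta$ by
$$\bigl((\rho^{++})^{\rho^+}\bigr)^\theta=\theta^+,$$
computed in $V$. So again $2^\theta=\theta^+$. This proves Theorem 1. ∎

**Different behaviour on stationary sets.** Suppose (H4) holds inside a set $X\subseteq\kappa$, and $\alpha\in j_{\alpha,i}(X)$ whenever $\alpha\in X$ and $i<o(\alpha)$. Then $\{\alpha\in X:o(\alpha)=\xi\}$ is stationary for every $\xi<\kappa$. Indeed, given a club $Y$, take a limit point $\alpha\in X$ of $Y$ with $o(\alpha)>\xi$. In $M_{\alpha,\xi}$, the ordinal $\alpha$ is a point of $j_{\alpha,\xi}(X\cap Y)$ of order $\xi$, so $X\cap Y$ has such a point.

By Theorem 2, for every infinite regular $\xi<\kappa$ of $V[G]$, stationarily many $\alpha\in X$ have $\operatorname{cf}\alpha=\xi$ and $2^\alpha=\lambda_\alpha$. This applies simultaneously to any family of disjoint such sets $X_\gamma$, with $\lambda_\alpha=\alpha^{+f_\gamma(\alpha)}$ on $X_\gamma$, provided (H1′) holds.
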